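\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\ddc}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Holomorphic Bergman isometries into the ball and Lu's theorem in arbitrary codimension}
\author{Claude}
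\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Stein manifolds whose Bergman metric is locally induced, up to a positive constant, by a holomorphic map into a ball $\B^N$ of any finite dimension. Such a manifold of dimension $n$ is biholomorphic to $\B^n$ minus a relatively closed pluripolar set, the map is totally geodesic, and the constant is $(N+1)/(n+1)$. Neither completeness nor boundary regularity is assumed, so the result applies to every bounded pseudoconvex domain. The case $N=n$ is the uniformization theorem of Lu and Huang-Li for negative curvature. We also treat smoothly bounded domains without assuming pseudoconvexity. The main new ingredient is a boundary regularity theorem for the image of the isometry, derived from the reproducing formula. The rigidity fails for $N=\infty$.
\end{abstract}

\section{Introduction}

Lu \cite{L66} proved that the ball is, up to biholomorphism, the only bounded domain with a complete Bergman metric of constant holomorphic sectional curvature. After work of Dong and Wong \cite{DW22}, Huang and Li \cite{HL25,HL26} removed the completeness assumption: a Stein manifold whose Bergman metric has constant negative holomorphic sectional curvature is a ball minus a pluripolar set. Ebenfelt, Treuer and Xiao \cite{ETX25} obtained the corresponding statement for general bounded domains. The curvature hypothesis in these theorems says that there is a local holomorphic isometry, up to a constant, into the ball \emph{of the same dimension}. Building on Mok's extension theory \cite{M12}, Yuan \cite{Y26} and Ebenfelt-Treuer-Xiao \cite{ETX26} replaced this ball by any Bergman complete bounded domain, again of the same dimension. The problem in positive codimension is left open in \cite{Y26}.

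In positive codimension, the case of the ball is Calabi's problem \cite{C53} for Bergman metrics: which of them occur on K\"ahler submanifolds of a finite dimensional complex hyperbolic space? The hypothesis no longer prescribes the curvature, since the ball has an infinite dimensional family of mutually non-isometric complex submanifolds. Rigidity is known when the metric is Einstein \cite{U87} or homogeneous \cite{DIL12}. For Bergman metrics the question was posed by Palmieri \cite[Question~1]{P25}. He answered it for Hartogs and egg domains with explicit kernels. He also treated simply connected strongly pseudoconvex domains in $\C^2$, assuming that the isometry extends smoothly and transversally across the boundary and that its constant satisfies an integrality condition. In higher dimensions his argument depends on Ramadanov's conjecture.

Our first theorem answers the question for all bounded pseudoconvex domains. We write $\omega_M$ for the Bergman metric of $M$. Throughout, $N$ is finite unless stated otherwise.

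\begin{theorem}\label{domain}
Let $D\subset\C^n$, $n\geq1$, be a bounded pseudoconvex domain and let $U\subset D$ be a nonempty connected open set. Let $f:U\to\B^N$ be a holomorphic map satisfying $f^*\omega_{\B^N}=\lambda\omega_D$ for some $\lambda>0$. Then there are a relatively closed pluripolar set $E\subset\B^n$, a biholomorphism $F_0:D\to\B^n\setminus E$ and $\gamma\in\Aut(\B^N)$ such that
\[ f=\gamma\circ(F_0,0)\quad\text{on }U. \]
Moreover, $\lambda=(N+1)/(n+1)$.
\end{theorem}

This is a special case of our main result.

\begin{theorem}\label{stein}
Theorem \ref{domain} remains true when $D$ is replaced by any Stein manifold $M$ of dimension $n\geq 1$ with well-defined Bergman metric.
\end{theorem}

For domains with smooth boundary, pseudoconvexity is not needed.

\begin{theorem}\label{smooth}
Theorem \ref{domain} holds, with $E=\emptyset$, for every bounded domain $D\subset\C^n$ with $C^\infty$ boundary, pseudoconvex or not.
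\end{theorem}

The set $E$ cannot be omitted in the first two theorems, because removing it does not change the Bergman metric. The finiteness of $N$ is also necessary: in Section \ref{further} we embed the domain $\{|z_1|^2+|z_2|^4<1\}$ isometrically, up to a constant, into the Hilbert ball.

When $N=n$, the image of the isometry is compared with $\B^n$, whose boundary is known. When $N>n$, we show that the image fills a closed subvariety $V\subset\B^N$ up to a pluripolar set, but nothing is known about the boundary of $V$. A priori it could be a fractal set or the whole sphere. The main step, Theorem \ref{regularity}, shows that $V$ has a $C^\infty$ strongly pseudoconvex boundary point. The isometry condition implies that the orthogonal projection $P$ attached to $V$, in a Hilbert space of holomorphic functions on $\B^N$, is an integral over $V$. There is a large space of polynomials that $P$ maps to polynomials. Because $N$ is finite, they interpolate all jets of a given order at a generic point, and this cancels the singularity of the integral. We obtain defining functions of $V$ that are smooth up to part of the sphere. Fefferman's expansion, the Gauss equation and the Hopf lemma then force the second fundamental form to vanish.

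The use of point separation and of the theorem of Pflug and Zwonek in Section \ref{closure} follows the equidimensional work \cite{DW22,HL25,HL26}. Interpolation of jets by derivatives of a kernel goes back to Bell and Ligocka \cite{BL80}. The idea that an exact integral identity forces the support of a measure to be regular appears, in a different setting, in the work of Kirchheim and Preiss \cite{KP02}.

\section{Preliminaries}

All manifolds are connected. For a complex manifold $M$ of dimension $n$, let $A^2(M)$ be the Hilbert space of holomorphic $n$-forms $\alpha$ with $\|\alpha\|^2=\int_M|\alpha|^2<\infty$, where $|h\,dz_1\wedge\dots\wedge dz_n|^2=|h|^2dV$. Its reproducing kernel is $K_M(x,y)$, and $K_M(x)=K_M(x,x)$. In local coordinates we identify forms with their coefficients. The Bergman metric is \emph{well defined} if $K_M(x)>0$ everywhere and $\omega_M=\ddc\log K_M$ is positive definite. On $\B=\B^N$ we put
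\[ \rho=1-|z|^2,\qquad \omega_0=-\ddc\log\rho, \]
so that $\omega_{\B}=(N+1)\omega_0$. The isometry condition becomes
\begin{equation}\label{iso}
\omega_M=\mu f^*\omega_0,\qquad \mu=(N+1)/\lambda .
\end{equation}

We shall use that $L^2$ holomorphic $n$-forms extend across closed locally pluripolar sets \cite[Lemma~1]{I04}. We shall also use Josefson's theorem \cite{J78}: locally pluripolar subsets of $\C^n$ are pluripolar, and hence so are their countable unions. The next four results are also known. The first is H\"ormander's estimate with the weight $\psi+|F|^2$.

\begin{proposition}[H\"ormander, Demailly \cite{D82}]\label{hor}
Let $X$ be a Stein manifold of dimension $n$, $F:X\to\B$ a holomorphic immersion, and $\psi\not\equiv-\infty$ a plurisubharmonic function on $X$. Let $\chi\in C^\infty(X)$, and let $\alpha$ be a holomorphic $n$-form near $\supp\chi$. Then there is an $(n,0)$-form $u$ such that $\chi\alpha-u$ is holomorphic and
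\[ \int_X|u|^2e^{-\psi}\leq C\int_X|\bar\partial\chi|^2|\alpha|^2e^{-\psi}, \]
provided the right side is finite. Here $C$ depends only on $n$, and $|\bar\partial\chi|$ is measured in the pullback of the Euclidean metric.
\end{proposition}

If $\chi$ is constant near $x$ and $\psi\leq n\log|F-F(x)|^2+O(1)$, then $u$ is holomorphic near $x$ and $e^{-\psi}$ is not integrable there. In that case $u(x)=0$.

\begin{proposition}[Skoda \cite{S78}, see also \cite{D82}]\label{skoda}
Let $X$ be a Stein manifold of dimension $n$, let $g:X\to\C^N$ be holomorphic with $g\not\equiv0$, and let $s>n$. Every holomorphic $n$-form $\alpha$ with $\int|\alpha|^2|g|^{-2s-2}<\infty$ can be written as $\alpha=\sum g_j\alpha_j$, where the $\alpha_j$ are holomorphic and $\int|\alpha_j|^2|g|^{-2s}<\infty$.
\end{proposition}

\begin{proposition}[Pflug-Zwonek \cite{PZ02}]\label{pz}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain and $x_0\in\partial\Omega$. If $\limsup_{x\to x_0}K_\Omega(x)<\infty$, then $U\setminus\Omega$ is pluripolar for some neighborhood $U$ of $x_0$.
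\end{proposition}

For a positive smooth function $u$ on an open subset of $\C^n$, let
\[ J(u)=(-1)^n\det\begin{pmatrix}u&u_{\bar j}\\ u_i&u_{i\bar j}\end{pmatrix}
=u^{n+1}\det\bigl((-\log u)_{i\bar j}\bigr). \]
Put $c_n=n!/\pi^n$. Defining functions of domains are taken to be positive inside.

\begin{proposition}\label{feff}
Let $G\subset\C^n$ be a smoothly bounded strongly pseudoconvex domain, simply connected if $n=1$. Then $K_G$ is smooth on $\overline G\times\overline G$ off the boundary diagonal, and $G$ has a smooth defining function $r$ with
\[ J(r)=1+O(r^{n+1}),\qquad K_G=c_nr^{-n-1}\bigl(1+O(r^2)\bigr). \]
\end{proposition}

The first assertion is due to Kerzman \cite{K72}. The second combines Fefferman's theorems \cite{F74,F76} with the computation of the first coefficients by Christoffers and Graham; see \cite{G87} and \cite[Proposition~2.1]{HX21}. For $n=1$, take $r=(1-|\varphi|^2)/|\varphi'|$ with $\varphi$ a Riemann map.

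Now let $f:U\to\B$ satisfy \eqref{iso} and let $a\in U$. Composing with an automorphism and passing to a linear slice of $\B$ does not change $\mu$. We may therefore assume that $f(a)=0$ and that $f(U)$ spans $\C^N$. We then call $f$ \emph{normalized at $a$}. The next proposition is essentially due to Calabi \cite{C53} and Mok \cite{M12}. We include a short proof.

\begin{proposition}\label{extension}
Let $M$ be a complex manifold with well-defined Bergman metric, and let $f$ satisfy \eqref{iso} and be normalized at $a$. Then $f$ extends to a holomorphic immersion $F:M\to\B$. The form $\eta=K_M(\cdot,a)/K_M(a)^{1/2}$ has no zeros, and
\begin{equation}\label{kernel}
K_M(x,y)=\eta(x)\overline{\eta(y)}\,\bigl(1-\ip{F(x)}{F(y)}\bigr)^{-\mu},\qquad x,y\in M.
\end{equation}
\end{proposition}

\begin{proof}
Put $A(x,y)=K_M(x,y)/(\eta(x)\overline{\eta(y)})$. Near $(a,a)$, condition \eqref{iso} shows that $\log A(x,y)+\mu\log(1-\ip{f(x)}{f(y)})$ is the sum of a function of $x$ and a function of $\bar y$. It vanishes when $x=a$ or $y=a$, so it is zero. Thus \eqref{kernel} holds near $(a,a)$.

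Choose tangent vectors $\xi_1,\dots,\xi_N$ at points $y_j$ near $a$ such that the $df(\xi_j)$ form a basis of $\C^N$. The functions $L_j(x)=\mu^{-1}\bar\xi_j\log A(x,\cdot)$ are meromorphic on $M$ and vanish at $a$. Near $a$ we have
\[ \ip{f(x)}{df(\xi_j)}+L_j(x)\ip{f(x)}{f(y_j)}=L_j(x),\qquad 1\leq j\leq N. \]
This linear system for $f(x)$ is nonsingular at $a$. By Cramer's rule, $f$ extends to a holomorphic map $F$ on the complement of a proper analytic subset, which we enlarge to contain the zeros of $\eta$. On this connected complement, $1-|F(x)|^2=A(x,x)^{-1/\mu}>0$ by real analyticity. Hence $F$ extends holomorphically to $M$, and $|F|<1$ by the maximum principle. Now \eqref{kernel} follows from the identity theorem. It implies that $\eta$ has no zeros and that $\omega_M=\mu F^*\omega_0$ on $M$.
\end{proof}

Let $H$ be the Hilbert space of holomorphic functions on $\B$ with reproducing kernel
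\[ k_w(z)=k(z,w)=(1-\ip zw)^{-\mu}. \]
The monomials form an orthogonal basis, with $\|z^\alpha\|^2=\alpha!/(\mu)_{|\alpha|}$, where $(\mu)_j=\mu(\mu+1)\cdots(\mu+j-1)$. In particular, $H$ is stable under multiplication by polynomials. Let $Q$ be the closed span of $\{k_w:w\in F(M)\}$, and let $P$ be the orthogonal projection onto $Q$. Then $Q^\perp$ consists of the functions in $H$ that vanish on $F(M)$.

Define $T\varphi=(\varphi\circ F)\eta$. By \eqref{kernel}, $T$ sends $k_{F(y)}$ to $K_M(\cdot,y)/\overline{\eta(y)}$ and preserves the inner products of these vectors. Hence $T:Q\to A^2(M)$ is unitary, and $T=0$ on $Q^\perp$. Let $\nu=F_*|\eta|^2$, a probability measure on $\B$. Since $P\varphi(z)=\ip{P\varphi}{Pk_z}=\ip{T\varphi}{Tk_z}$, we obtain
\begin{equation}\label{projection}
P\varphi(z)=\int k(z,x)\varphi(x)\,d\nu(x),\qquad \varphi\in H,\quad z\in\B .
\end{equation}
It is essential that \eqref{projection} holds at all points of $\B$, including those outside $F(M)$.

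\section{The image of a holomorphic Bergman isometry}

\subsection{The analytic closure}\label{closure}

In this subsection $M$ is Stein, and $F$ is the map of Proposition \ref{extension}.

\begin{lemma}\label{embedding}
If $b\in M$ and $U$ is a neighborhood of $b$, then $\inf_{M\setminus U}|F-F(b)|>0$. Consequently $F$ is a biholomorphism onto a locally closed submanifold of $\B$.
\end{lemma}

\begin{proof}
We may assume that $F$ is injective on $U$. Take $\chi\in C_c^\infty(U)$ equal to $1$ near $b$. Suppose that $x_j\notin U$ and $F(x_j)\to F(b)$. The weights
\[ \psi_j=n\log|F-F(b)|^2+n\log|F-F(x_j)|^2 \]
are uniformly bounded above on $M$. For large $j$ they are uniformly bounded below on $\supp\bar\partial\chi$. Proposition \ref{hor} gives a bounded sequence $\chi\eta-u_j$ in $A^2(M)$ with $u_j(b)=u_j(x_j)=0$. Write $\chi\eta-u_j=T\varphi_j$ with $\varphi_j\in Q$. Then $\varphi_j(F(b))=1$ and $\varphi_j(F(x_j))=0$. This is impossible, because a bounded sequence in $H$ is equicontinuous at $F(b)$.
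\end{proof}

\begin{lemma}\label{conormal}
For each $b\in M$, the space $Q^\perp$ contains $N-n$ functions whose differentials at $F(b)$ are linearly independent.
\end{lemma}

\begin{proof}
Let $w=F(b)$ and let $\ell$ be a covector at $w$ annihilating $T_wF(M)$. Taking a Taylor polynomial of a local holomorphic function that vanishes on $F(M)$, we find a polynomial $p$ with $dp(w)=\ell$ such that $p\circ F$ vanishes to order at least $n+3$ at $b$. By Lemma \ref{embedding},
\[ \int_M|Tp|^2\,|F-w|^{-2(n+3)}<\infty . \]
Apply Proposition \ref{skoda} to $g=F-w$, first with $s=n+2$ and then with $s=n+1$. Since $F$ is bounded, this gives
\[ Tp=\sum_{i,j}(F_i-w_i)(F_j-w_j)\alpha_{ij},\qquad \alpha_{ij}\in A^2(M). \]
Write $\alpha_{ij}=T\varphi_{ij}$. Then $p-\sum(z_i-w_i)(z_j-w_j)\varphi_{ij}$ lies in $\ker T=Q^\perp$ and has differential $\ell$ at $w$.
\end{proof}

The common zero set of $Q^\perp$ is a closed analytic subset of $\B$. By the two lemmas, it coincides with $F(M)$ near each point of $F(M)$. Let $V$ be its irreducible component containing $F(M)$. Then $\dim V=n$, and $Q$ is also the closed span of $\{k_w:w\in V\}$. From now on we identify $M$ with the open subset $F(M)$ of $\Reg V$.

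\begin{proposition}\label{polar}
The set $\Reg V\setminus M$ is locally pluripolar in $\Reg V$. Hence $A^2(M)=A^2(\Reg V)$, the form $\eta$ extends holomorphically to $\Reg V$, and $K_{\Reg V}=|\eta|^2\rho^{-\mu}$.
\end{proposition}

\begin{proof}
Choose $\sigma\in\cO(\B)$ vanishing on $\Sing V$ but not identically on $V$. Then $X=V\setminus\{\sigma=0\}$ is a Stein manifold. Proposition \ref{hor}, applied to a local form near a point $w\in X$ with the weight $n\log|z-w|^2$, gives a nonzero $\alpha\in A^2(X)$. Its restriction to $M\cap X$ extends to an element $T\varphi$ of $A^2(M)$, and $\varphi\not\equiv0$ on $V$. Let $Y=X\setminus\{\varphi=0\}$, which is connected. On $M\cap Y$ we have $K_M=|\alpha/\varphi|^2\rho^{-\mu}$, and the right side is continuous on all of $Y$.

Let $B_0\Subset Y$ be a coordinate ball that meets $M$, and let $\Omega$ be a component of $M\cap B_0$. It is pseudoconvex, since the intersection of two Stein open sets is Stein. Fix a compact set $S\subset B_0$, and take $\chi\in C_c^\infty(B_0)$ equal to $1$ near $S$. Given $x\in\Omega\cap S$ and $\beta\in A^2(\Omega)$, extend $\beta$ by zero to $M\cap B_0$ and apply Proposition \ref{hor} on $M$ with $\psi=n\log|z-x|^2$. We obtain an element of $A^2(M)$ with value $\beta(x)$ at $x$ and norm at most $C_S\|\beta\|$. Thus $K_\Omega\leq C_S^2K_M$ on $\Omega\cap S$, and $K_\Omega$ is bounded there.

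By Proposition \ref{pz}, the complement of $\Omega$ is pluripolar near each point of $\partial\Omega\cap B_0$. In particular $\overline\Omega\cap B_0$ is open and closed in $B_0$. It follows that $\Omega$ is dense in $B_0$ and that $B_0\setminus M$ is pluripolar. Consequently $\overline M\cap Y$ is open and closed in $Y$, so it equals $Y$, and $Y\setminus M$ is locally pluripolar. Since $\Reg V\setminus Y$ is a proper analytic subset, the first assertion follows. The others follow from the removability of pluripolar sets and from \eqref{kernel}.
\end{proof}

\subsection{Boundary regularity}

By \eqref{projection} and Lemma \ref{conormal}, the variety $V$ satisfies the hypotheses of the following theorem. No smoothness of the measure is assumed in it.

\begin{theorem}\label{regularity}
Let $V\subset\B$ be an irreducible closed analytic subset of dimension $n\geq1$ with $0\in\Reg V$. Let $P$ be the orthogonal projection of $H$ onto the closed span $Q$ of $\{k_w:w\in V\}$. Assume that
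\begin{enumerate}
\item[(a)] formula \eqref{projection} holds for some finite positive measure $\nu$ on $V$;
\item[(b)] $Q^\perp$ contains $N-n$ functions with independent differentials at $0$.
\end{enumerate}
Then, after a permutation of the coordinates $z=(z',z'')\in\C^n\times\C^{N-n}$, there are a point $\zeta\in\partial\B$, a neighborhood $U$ of $\zeta$, and a $C^\infty$ map $\Phi$ near $\zeta'$ with $\Phi(\zeta')=\zeta''$, such that
\[ V\cap U=\{z\in U\cap\B:\ z''=\Phi(z')\}. \]
Moreover, $\tau=1-|z'|^2-|\Phi(z')|^2$ satisfies $d\tau(\zeta')\neq0$, and $\Phi$ is holomorphic where $\tau>0$.
\end{theorem}

Let $t\mapsto w(t)$ be a local parametrization of $V$ with $w(0)=0$, and put
\[ e_\alpha(z)=\partial_{\bar t}^\alpha k(z,w(t))\big|_{t=0}. \]
Each $e_\alpha$ is a polynomial, and $\ip{\varphi}{e_\alpha}=\partial_t^\alpha(\varphi\circ w)(0)$ for $\varphi\in H$. Let $Q_0$ be the linear span of the $e_\alpha$, and let $I$ be the ideal of polynomials vanishing on $V$. Then $Q_0\subset Q$ and $I\subset Q^\perp$. Since $V$ is irreducible, every polynomial orthogonal to $Q_0$ belongs to $I$. Set
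\[ \cE=Q_0+I. \]
The projection $P$ maps every element of $\cE$ to a polynomial.

\begin{definition}
A point $\zeta\in\C^N$ is $L$-interpolating if the map $e\mapsto(\partial^\alpha e(\zeta))_{|\alpha|<L}$ from $\cE$ to the space of jets is surjective.
\end{definition}

\begin{lemma}\label{origin}
The origin is $L$-interpolating for every $L$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero polynomial $q$ of degree less than $L$ that is orthogonal to the truncation below degree $L$ of every element of $\cE$. Since distinct monomials are orthogonal, $q\perp\cE$. From $q\perp Q_0$ we get $q\in I$. Then $q\perp q$, a contradiction.
\end{proof}

\begin{lemma}\label{cancel}
Let $m\geq1$ and $L\geq2\mu+2m+2$ be integers, and let $\zeta$ be $L$-interpolating. There is a polynomial $\Delta$ with $\Delta(\zeta)\neq0$ such that $\Delta\cdot Pp\in C^m(\overline\B)$ for every polynomial $p$.
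\end{lemma}

\begin{proof}
Choose $q_1,\dots,q_s\in\cE$ whose jets of order less than $L$ at $\zeta$ form a basis, and let
\[ \Delta(z)=\det\bigl(\partial^\alpha q_i(z)\bigr)_{|\alpha|<L,\ 1\leq i\leq s}. \]
By Cramer's rule, there are polynomials $b_i$ such that the polynomial
\[ R(z,x)=\Delta(z)p(x)-\sum_i b_i(z)q_i(x) \]
vanishes to order at least $L$ along $x=z$. For fixed $z\in\B$, apply $P$ to $R(z,\cdot)$ and evaluate at $z$. By (a),
\begin{equation}\label{key}
\Delta(z)\,Pp(z)=\sum_i b_i(z)\,Pq_i(z)+\int k(z,x)R(z,x)\,d\nu(x).
\end{equation}
The sum on the right is a polynomial. To estimate the integral, note that
\[ |z-x|^2\leq 2\operatorname{Re}(1-\ip zx)\leq2|1-\ip zx|,\qquad z,x\in\overline\B. \]
Hence a $z$-derivative of $k$ of order $j$ is $O(|z-x|^{-2\mu-2j})$. A $z$-derivative of $R$ of order $i\leq L$ is $O(|z-x|^{L-i})$. By the choice of $L$, all $z$-derivatives of $kR$ of order at most $m+1$ are bounded on $\B\times\B$. Since $\nu$ is finite, the integral in \eqref{key} has bounded derivatives on $\B$ up to order $m+1$.
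\end{proof}

The polynomial $\Delta$ depends on $m$. To obtain infinite smoothness on a fixed open set we need one more lemma. Let $W\subset\C^N$ be the zero set of $I$. It is an irreducible algebraic variety, possibly all of $\C^N$.

\begin{lemma}\label{transversal}
Let $\zeta\in\partial\B$ be a smooth point of $W$ at which $W$ is transversal to $\partial\B$. Then $\zeta$ is $L$-interpolating for every $L$.
\end{lemma}

\begin{proof}
Let $d=\dim W$. After a unitary change of coordinates, write $z=(x,y,z_N)\in\C^{d-1}\times\C^{N-d}\times\C$ with $\zeta=(0,0,1)$, so that $T_\zeta W\cap\{dz_N=0\}$ is the $x$-space. Near $\zeta$, the variety $W$ is a holomorphic graph
\[ y=\theta(x,1-z_N),\qquad \theta=O(|x|^2+|1-z_N|). \]

Suppose that the lemma is false. Then some nonzero functional $\Lambda\varphi=\sum a_\alpha\partial^\alpha\varphi(\zeta)$ of finite order annihilates $\cE$. Since $\Lambda e_\alpha=0$ for all $\alpha$, we have $\Lambda k_w=0$ for $w\in V$ near $0$. Computing $\Lambda k_w$ and conjugating, we find that
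\begin{equation}\label{rational}
\sum_\alpha(\mu)_{|\alpha|}\,\overline{a_\alpha}\Bigl(\frac{w}{1-w_N}\Bigr)^\alpha=0
\end{equation}
for these $w$. After clearing the denominator, the left side belongs to $I$. So \eqref{rational} holds on $W\setminus\{w_N=1\}$.

Give weight $1$ to the variables $x,y$ and weight $2$ to $z_N-1$, and weight multi-indices accordingly. Let $\kappa$ be the largest weight of an $\alpha$ with $a_\alpha\neq0$. We claim that no $\alpha$ of weight $\kappa$ with $a_\alpha\ne0$ involves a $y$-variable. If one involves $y_j$, consider the germ
\[ \varphi=\bigl(y_j-\theta_j(x,1-z_N)\bigr)\,\frac{(z-\zeta)^\alpha}{y_j}. \]
It equals $(z-\zeta)^\alpha$ plus terms of weight greater than $\kappa$, so $\Lambda\varphi=\alpha!\,a_\alpha\neq0$. On the other hand, $\varphi$ vanishes on $W$ near the smooth point $\zeta$, so $\varphi\in I\cdot\cO_\zeta$. Since $\Lambda$ has finite order and annihilates $I$, it annihilates $I\cdot\cO_\zeta$. This contradiction proves the claim.

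Now fix $\xi\in\C^{d-1}$ and $b\in\C\setminus\{0\}$, and take $w=(\varepsilon\xi,\theta(\varepsilon\xi,\varepsilon^2b),1-\varepsilon^2b)\in W$. Then
\[ \frac{w}{1-w_N}=\Bigl(\frac{\xi}{\varepsilon b},\ O(1),\ \frac1{\varepsilon^2b}-1\Bigr). \]
Multiplying \eqref{rational} by $\varepsilon^\kappa$ and letting $\varepsilon\to0$ gives
\[ \sum_{\alpha\text{ of weight }\kappa}(\mu)_{|\alpha|}\,\overline{a_\alpha}\,(\xi/b)^{\alpha_x}(1/b)^{\alpha_N}=0, \]
where $\alpha_x$ is the $x$-part of $\alpha$. By the claim, the left side is a nonzero polynomial in $(\xi/b,1/b)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
If $N=n$, then $V=\B$ and there is nothing to prove. Let $N>n$. Polynomials are dense in $H$. By (b), there are therefore polynomials $p_j$ such that the functions
\[ g_j=p_j-Pp_j\in Q^\perp,\qquad 1\leq j\leq N-n, \]
have independent differentials at $0$. We may assume that $\det(\partial g/\partial z'')(0)\neq0$.

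We first find a $C^2$ boundary point. By Lemmas \ref{origin} and \ref{cancel}, there is a polynomial $\Delta$ with $\Delta(0)\neq0$ such that $\hat g=\Delta g\in C^2(\overline\B)$. Let $\sigma\notin I$ be a polynomial vanishing on $\Sing W$. The function $\sigma\det(\partial\hat g/\partial z'')$ is holomorphic on $\B$, continuous on $\overline\B$, and not identically zero on $V$. By the maximum principle on $V$, it is nonzero at some $\zeta\in\overline V\cap\partial\B$.

Extend $\hat g$ as a $C^2$ map across the sphere. In a small product neighborhood $U=U'\times U''$ of $\zeta$, the function above has no zeros, and $\{\hat g=0\}$ is the graph of a $C^2$ map $\Phi:U'\to U''$. Define $\tau$ as in the statement. The map $\Phi$ is holomorphic on $\{\tau>0\}$, and its graph over this set is a complex manifold of dimension $n$, possibly disconnected. It contains $V\cap U$ as a closed analytic subset of pure dimension $n$. Hence $V\cap U$ is the graph of $\Phi$ over a union $\Omega$ of components of $\{\tau>0\}$, and $\zeta'\in\partial\Omega$.

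Take a point of $\Omega$ very close to $\zeta'$ and the largest ball in $\Omega$ centered there. This ball touches $\partial\Omega$ at a point $\xi'\in U'$, and $\tau(\xi')=0$. Since $\tau$ is positive and superharmonic in the ball, the Hopf lemma gives $d\tau(\xi')\neq0$. Replace $\zeta$ by $(\xi',\Phi(\xi'))$ and shrink $U$ so that $\{\tau>0\}$ is connected. All the assertions now hold, except that $\Phi$ is only known to be $C^2$.

Since $\sigma(\zeta)\ne0$, the variety $W$ is smooth at $\zeta$. It contains $\overline V$, so it is transversal to $\partial\B$ at $\zeta$. The same is then true at every $\xi\in\overline V\cap\partial\B$ in a fixed neighborhood of $\zeta$. By Lemmas \ref{transversal} and \ref{cancel}, for every $m$ the map $g$ is $C^m$ on $\overline\B$ near each such $\xi$. Near a point of $\partial\B\setminus\overline V$, it extends holomorphically by \eqref{projection}. Thus $g$ is $C^\infty$ on a fixed neighborhood of $\zeta$ in $\overline\B$.

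Finally $g(\zeta)=0$, so $d\hat g(\zeta)=\Delta(\zeta)\,dg(\zeta)$. Hence $\Delta(\zeta)\neq0$ and $\partial g/\partial z''$ is invertible at $\zeta$. The zero set of a $C^\infty$ extension of $g$ is therefore a $C^\infty$ graph near $\zeta$. It coincides with $\{\hat g=0\}$ inside $\B$ and has the same tangent space at $\zeta$. This graph gives the required $\Phi$.
\end{proof}

\section{Lu's theorem in arbitrary codimension}

\subsection{The isometric constant and the second fundamental form}

\begin{proposition}\label{local}
Let $G$ be as in Proposition \ref{feff} and strongly convex near $x_0\in\partial G$. Let $F:G\to\B$ be a holomorphic immersion such that $\rho=1-|F|^2$ extends to a smooth defining function of $G$ near $x_0$. Suppose that $h\in\cO(G)$ and
\[ K:=|h|^2\rho^{-\mu}=K_G+O(1)\quad\text{near }x_0. \]
Then $\mu=n+1$. Moreover, let $(g_{i\bar j})$ be the matrix of $F^*\omega_0$ and put
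\[ v=\log\frac{c_n\det(g_{i\bar j})}{K}. \]
If $n\geq2$, or if $n=1$ and $v\leq0$ near $x_0$, then $F(G)$ lies in a complex affine subspace of dimension $n$.
\end{proposition}

\begin{proof}
We work near $x_0$. By Proposition \ref{feff},
\begin{equation}\label{asymptotic}
|h|^2\rho^{-\mu}=c_nr^{-n-1}\bigl(1+O(r^2)\bigr).
\end{equation}
Thus $h$ has no zeros, and $|h|^2$ is comparable to $r^{\mu-n-1}$. If $\mu\neq n+1$, then $h$ or $1/h$ tends to zero on an open piece of $\partial G$. Extending it by zero contradicts Rad\'o's theorem and the identity theorem. Hence $\mu=n+1$.

Next we show that $v=O(r^2)$. This is the known second order vanishing of the normalized logarithm of the Bergman invariant (cf. \cite[Section~2]{EG26}), which we verify under the present hypothesis. By \eqref{asymptotic}, the harmonic function $\log|h|^2$ is continuous up to the boundary and has smooth boundary values. By elliptic regularity it is smooth up to the boundary. Therefore
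\[ u=(c_n/K)^{1/(n+1)}=(c_n|h|^{-2})^{1/(n+1)}\rho \]
is smooth up to the boundary, and \eqref{asymptotic} gives $u=r+br^3$ with $b$ smooth. Thus
\[ u_i=r_i+O(r^2),\qquad u_{i\bar j}=r_{i\bar j}+6br\,r_ir_{\bar j}+O(r^2). \]
In the determinant defining $J(u)$, subtract $6br\,r_i$ times the top row from the row indexed by $i$. This yields $J(u)=J(r)+O(r^2)=1+O(r^2)$. Since $(-\log u)_{i\bar j}=g_{i\bar j}$, we obtain
\begin{equation}\label{second}
v=\log J(u)=O(r^2).
\end{equation}

Let $\mathrm{II}$ be the second fundamental form of $F$. We have
\[ \ddc\, v=-\Ric(F^*\omega_0)-(n+1)F^*\omega_0 . \]
By the Gauss equation, the right side is the Hermitian form $\xi\mapsto\sum_j|\mathrm{II}(\xi,\xi_j)|^2$, where $(\xi_j)$ is a unitary frame. In particular, $v$ is plurisubharmonic.

Suppose that $n\geq2$. Through a point $x\in G$ close to $x_0$, take the complex hyperplane parallel to the complex tangent space at $x_0$. By strong convexity, the component through $x$ of its intersection with $G$ stays close to $x_0$. Since $v=0$ on the boundary of this component, $v(x)\leq0$. So $v\leq0$ near $x_0$ in both cases of the proposition.

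The Hopf lemma and \eqref{second} now force $v\equiv0$ on a small ball internally tangent to $\partial G$ at $x_0$. There $\mathrm{II}=0$. Totally geodesic complex submanifolds of $\B$ are open subsets of affine slices, so the identity theorem completes the proof.
\end{proof}

\subsection{Stein case}

\begin{proof}[Proof of Theorems \ref{domain} and \ref{stein}]
Normalize $f$, and let $M\subset\Reg V$ be as in Section \ref{closure}. Write $K=K_{\Reg V}=|\eta|^2\rho^{-\mu}$. Let $\zeta$ and $\tau$ be given by Theorem \ref{regularity}. On $\{\tau>0\}$ the complex Hessian of $-\tau$ is at least the identity, so $\zeta'$ is a smooth strongly pseudoconvex boundary point of this set.

After a local holomorphic change of the coordinates $z'$, we may therefore identify an open subset of $\Reg V$ with a smoothly bounded strongly convex domain $G\subset\C^n$, in such a way that $G\supset V\cap U_1$ for a neighborhood $U_1$ of $\zeta$. The point $\zeta$ corresponds to a point $x_0\in\partial G$, near which $\rho$ is a smooth defining function. We claim that
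\begin{equation}\label{localization}
K=K_G+O(1)\quad\text{near }x_0 .
\end{equation}

Monotonicity gives $K\leq K_G$. For the other direction, take $\chi\in C_c^\infty(U_1)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\zeta$. For $x\in G$ close to $x_0$, let $\alpha=K_G(\cdot,x)$. By Proposition \ref{feff}, $\alpha$ is bounded on $G\cap\supp(1-\chi)$, uniformly in $x$. Extend $\chi\alpha$ by zero to $M$. Let $\beta$ be its orthogonal projection onto $A^2(M)=A^2(\Reg V)$, and put $u=\chi\alpha-\beta$. Proposition \ref{hor} with $\psi=0$ shows that $\|u\|=O(1)$. Hence
\[ \|\beta\|^2=\|\chi\alpha\|^2-\|u\|^2=K_G(x)+O(1). \]
The reproducing property on $G$ gives
\[ \beta(x)=\ip{\beta}{\chi\alpha}_G+\ip{\chi\alpha-u}{(1-\chi)\alpha}_G=\|\beta\|^2+O(1). \]
Therefore $K(x)\geq|\beta(x)|^2/\|\beta\|^2\geq K_G(x)-O(1)$. This proves \eqref{localization}, so Proposition \ref{local} applies.

If $n=1$, we must also check that $v\leq0$. On an open Riemann surface $M$, every holomorphic $\varphi:M\to\B^1$ with $\varphi(x)=0$ satisfies
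\[ |\varphi'(x)|^2\leq\pi K_M(x). \]
This classical inequality follows, for instance, from Suita's inequality $c_\beta^2\leq\pi K_M$ \cite{GZ15}, since $|\varphi'(x)|$ is at most the logarithmic capacity $c_\beta(x)$. Take for $\varphi$ the composition of $F$, an automorphism of $\B$ sending $F(x)$ to $0$, and the orthogonal projection onto the tangent line of the image at $0$. Then $|\varphi'(x)|^2=g_{1\bar1}(x)$, so $v\leq0$ on $M\cap G$. By density, $v\leq0$ near $x_0$.

Thus in every dimension $\mu=n+1$, and an open subset of $V$ lies in an affine subspace of dimension $n$. Since $V$ is irreducible, closed and of dimension $n$, it is the intersection of that subspace with $\B$. It contains $0$, so it is a linear copy of $\B^n$. By Lemma \ref{embedding}, Proposition \ref{polar} and Josefson's theorem, $F$ is a biholomorphism of $M$ onto the complement of a relatively closed pluripolar subset of $V$. Undoing the normalization gives the stated form of $f$, and \eqref{iso} gives $\lambda=(N+1)/(n+1)$.
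\end{proof}

\subsection{Smoothly bounded case}

\begin{proof}[Proof of Theorem \ref{smooth}]
Smoothly bounded pseudoconvex domains are Bergman complete \cite{O81}, while the restriction of $\omega_{\B^n}$ to a proper open subset of $\B^n$ is incomplete. By Theorem \ref{domain}, it therefore suffices to show that $D$ is pseudoconvex. We may assume that $n\geq2$.

Let $x_0\in\partial D$ be a point farthest from the origin, and let $D'$ be the convex hull of $D$. Near $x_0$, the domain $D$ is strongly convex and coincides with $D'$. We apply the localization theorem \cite[Theorem~1.3]{HHL26} to the pseudoconvex domain $D'$. It gives a smoothly bounded strongly pseudoconvex domain $G\subset D$, equal to $D$ near $x_0$, such that $K_G-K_{D'}$ is smooth on $\overline G\times\overline G$ near $(x_0,x_0)$.

Since $G\subset D\subset D'$, both $K_G-K_D$ and $K_D-K_{D'}$ are positive semidefinite kernels on $G$. By the Cauchy-Schwarz inequality, the derivatives of $K_G-K_D$ are controlled by those of $K_G-K_{D'}$ on the diagonal. So $K_G-K_D$ is also smooth up to the boundary near $(x_0,x_0)$. In particular, for $y\in G$ near $x_0$, the function $K_D(\cdot,y)$ is smooth up to the boundary near $x_0$.

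Extend $f$ to $F$ by Proposition \ref{extension}, and normalize it at a point $a\in G$ near $x_0$. The coefficient $h$ of $\eta$ is smooth up to the boundary near $x_0$, and it is nonzero at some boundary point $x_1$ close to $x_0$. By \eqref{kernel}, the function $\ip{F}{F(y)}$ is smooth up to the boundary near $x_1$ for all $y$ near $a$. These vectors $F(y)$ span the target, so $F$ is smooth there too. The positive superharmonic function $1-|F|^2=(|h|^2/K_D)^{1/\mu}$ vanishes on $\partial D$ near $x_1$, so it is a defining function by the Hopf lemma. Proposition \ref{local} at $x_1$ now shows that $\mu=n+1$ and that the normalized target is $\B^n$.

Thus $F^*\omega_{\B^n}=\omega_D$. For such a map it is proved in \cite[Section~3.4]{Y26} and in \cite{ETX26} that $F$ is a biholomorphism onto $\B^n\setminus E$, where $E$ has measure zero and every $L^2$ holomorphic function extends across $E$. So $F^{-1}$ extends to a holomorphic map $\Psi:\B^n\to\overline D$, and $\Psi(E)\subset\partial D$. Where $\det d\Psi\neq0$, the map $\Psi$ is open and hence takes values in the interior of $\overline D$, which is $D$. It follows that $E=\{\det d\Psi=0\}$. Therefore $\B^n\setminus E$, and with it $D$, is pseudoconvex.
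\end{proof}

\subsection{Applications}

Under Lu's original completeness hypothesis, the exceptional set disappears.

\begin{corollary}
Let $D\subset\C^n$ be a bounded domain with complete Bergman metric. Then $D$ is biholomorphic to $\B^n$ if and only if some nonempty open subset of $(D,\omega_D)$ admits a holomorphic isometric immersion into a finite dimensional K\"ahler manifold of constant negative holomorphic sectional curvature.
\end{corollary}

\begin{proof}
Such a target is locally isometric to a ball with a multiple of its Bergman metric, and $D$ is pseudoconvex by \cite{B55}. Theorem \ref{domain} applies, and completeness gives $E=\emptyset$. The converse is clear.
\end{proof}

The next consequence concerns subvarieties of the ball that in general have no smooth boundary points.

\begin{corollary}
Let $\Gamma\subset\Aut(\B^N)$ be discrete and torsion free, and let $X\subset\B^N/\Gamma$ be a closed complex submanifold of positive dimension. The induced metric lifts to a constant multiple of the Bergman metric of the universal cover of $X$ if and only if $X$ is totally geodesic.
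\end{corollary}

\begin{proof}
The universal cover of $X$ covers a closed submanifold of $\B^N$, so it is Stein, and Theorem \ref{stein} applies. Conversely, if $X$ is totally geodesic, its universal cover is an affine slice of $\B^N$.
\end{proof}

\subsection{Further discussions}\label{further}

We show that the theorems fail for $N=\infty$, using Calabi's criterion \cite{C53}. Let $D=\{|z_1|^2+|z_2|^4<1\}$. This is a smoothly bounded convex domain that is not biholomorphic to the ball. Put $x=|z_1|^2$, $y=|z_2|^2$ and $t=y(1-x)^{-1/2}$. Summing over monomials gives
\[ K_D=\frac{(1-x)^{-5/2}}{2\pi^2}\sum_{j\geq0}(j+1)(j+3)t^j=\frac{(1-x)^{-5/2}(3-t)}{2\pi^2(1-t)^3}. \]
Thus $(K_D/K_D(0))^{-1/5}=(1-x)^{1/2}\psi(t)$, where $\psi(t)=(1-t)^{3/5}(1-t/3)^{-1/5}$. The function
\[ -\psi'(t)=\frac15(1-t)^{-2/5}(1-t/3)^{-1/5}\Bigl(2+\frac2{3-t}\Bigr) \]
has positive Taylor coefficients. Hence $\psi=1-\sum_{j\geq1}b_jt^j$ with $b_j>0$, and
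\[ \Bigl(\frac{K_D}{K_D(0)}\Bigr)^{-1/5}=(1-x)^{1/2}-\sum_{j\geq1}b_jy^j(1-x)^{(1-j)/2}=1-\sum_{i+j\geq1}a_{ij}x^iy^j \]
with $a_{ij}\geq0$. The map $F=(\sqrt{a_{ij}}\,z_1^iz_2^j)$ sends $D$ into the unit ball of $\ell^2$ and satisfies $\omega_D=5F^*\omega_0$.

Our results do not cover bounded domains that are neither pseudoconvex nor smooth. For $N=n$ this case is settled in \cite{ETX25}, with pluripolar sets replaced by Bergman-negligible sets. These are the closed null sets across which all $L^2$ holomorphic functions extend.

\begin{question}
Does Theorem \ref{domain} hold for every bounded domain, with $E$ Bergman-negligible?
\end{question}

\end{document}
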